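\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Polynomial reconstruction of disconnected graphs]{Disconnected graphs are\\ polynomially reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1973 Cvetkovi\'c asked whether the characteristic polynomial of a
graph on at least three vertices is determined by the characteristic
polynomials of its vertex-deleted subgraphs. The question has
remained open even for disconnected graphs. We answer it
affirmatively for all of them. We also give an explicit test that
decides from these polynomials whether the graph is connected, and
deduce that they determine the number of components. The
characteristic polynomial of a disconnected graph is in fact
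determined in this way among all integer symmetric matrices, a
statement that fails for connected graphs.
\end{abstract}

\maketitle

\section{Statement of results}\label{S:results}

For a finite simple graph $G$ with $n$ vertices and adjacency matrix
$A$, let $\phi(t)=\det(tI-A)$ be its characteristic polynomial. For
each vertex $v$, let $\phi_v(t)$ be the characteristic polynomial of
the graph $G-v$ obtained by deleting $v$. The multiset of the $n$
polynomials $\phi_v$ is the \emph{polynomial deck} of $G$, and $G$ is
\emph{polynomially reconstructible} if every graph having this
polynomial deck has characteristic polynomial $\phi$. The well-known
identity
\begin{equation}\label{eq:derivative}
\phi'(t)=\sum_v\phi_v(t)
\end{equation}
shows that only the constant term of $\phi$ is in doubt.

Is every graph with $n\ge3$ polynomially reconstructible? This is the
\emph{polynomial reconstruction problem}, posed by Cvetkovi\'c in 1973
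as a spectral counterpart of the Kelly--Ulam conjecture, and first
studied by Gutman and Cvetkovi\'c \cite{GC}. The answer is yes for
regular graphs \cite{GC}, for trees and for graphs with at most ten
vertices \cite{CL}, and for unicyclic graphs \cite{SiSt}. Spier
\cite{Sp} showed that the constant term is always determined modulo
$2$, and modulo $4$ when $n$ is even. With more data one can recover
$\phi$ for every graph: Tutte \cite{T} did so from the graphs $G-v$
themselves, and Hagos \cite{H} from the characteristic polynomials of
these graphs and of their complements. Sciriha and Stani\'c
\cite{ScSt} survey the subject.

Disconnected graphs are one of the easy cases of the Kelly--Ulam
conjecture, but for the polynomial problem there have been only
partial results. Cvetkovi\'c and Lepovi\'c \cite{CL} showed that a
disconnected graph that is not polynomially reconstructible must have
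exactly two components, of equal order. Sciriha and Formosa \cite{SF}
dealt with such graphs when the component with more edges has a
pendant edge, and when the component with fewer edges is a tree.
Farrugia \cite{F} proved that $G$ is polynomially reconstructible
whenever it shares more than half of its eigenvalues with some $G-v$,
and so covered further disconnected graphs. Our main theorem settles
the disconnected case completely.

\begin{theorem}\label{T:main}
Let $G$ be a disconnected graph with at least three vertices. Then
every graph with the same polynomial deck as $G$ is disconnected, and
has the same characteristic polynomial as $G$.
\end{theorem}

Thus both members of any counterexample pair must be connected. For
connected graphs the problem remains open.

The number of components of a graph cannot be read from its spectrum:
the star $K_{1,4}$ is cospectral with $C_4\cup K_1$. It can, however,
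be read from the polynomial deck.

\begin{corollary}\label{C:components}
The polynomial deck of a graph with at least three vertices
determines the number of its components. If there is more than one,
then for each real $\rho$ the deck determines how many components
have spectral radius $\rho$, and the characteristic polynomial of
their union.
\end{corollary}

There is also a consequence for deleting edges. Recall that the
\emph{signless Laplacian} of a graph is the sum of its adjacency
matrix and the diagonal matrix of its degrees.

\begin{corollary}\label{C:edges}
Let $G$ be a graph with at least three edges, not all in the same
component. Then the signless Laplacian spectrum of $G$ is determined
by the multiset of signless Laplacian spectra of the edge-deleted
subgraphs $G-e$.
\end{corollary}

The reconstruction in Theorem \ref{T:main} is explicit. Given a
polynomial deck, let $a$ be the largest number that is a root of some
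$\phi_v$, and put
\begin{equation}\label{eq:psi}
\psi(t)=\int_a^t\sum_v\phi_v(s)\,ds\,.
\end{equation}
It is easy to see that $\phi=\psi$ precisely when the graph is
disconnected. The difficulty is to tell from the deck whether this is
so.

Let $b$ be the largest real root of the polynomial $\psi(t)/(t-a)$;
it exists by Lemma \ref{L:gap}, and may equal $a$. Let $q_v$ be the
monic denominator of $\phi_v/\psi$ in lowest terms. Let $d_v$ be the
degree of $v$, which the deck is known to determine (see
(\ref{eq:degrees})). For a rational function $F$ with no pole at $a$
or $b$, we write
\[
F[a,b]=
\begin{cases}
\dfrac{F(a)-F(b)}{a-b}&\text{if }a\ne b\,,\\[2ex]
F'(a)&\text{if }a=b\,,
\end{cases}
\]
and we put
\[
X_v=\phi_v[a,b]\,,\qquad Y_v=(t^2\phi_v)[a,b]\,.
\]

\begin{theorem}\label{T:test}
A graph with $n\ge3$ vertices is disconnected if and only if its
polynomial deck satisfies at least one of the following conditions:
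\begin{itemize}
\item[(i)] for some $v$, the degree of $q_v$ is less than $n/2$;
\item[(ii)] for some $v$, the degree of $q_v$ is $n/2$ and
$(t-a)(t-b)$ divides $q_v$;
\item[(iii)] all the numbers $X_v$ and $Y_v$ are nonnegative, and
\[
\sum_v\sqrt{Y_v}=\sum_v d_v\sqrt{X_v}\,.
\]
\end{itemize}
In that case its characteristic polynomial is $\psi$.
\end{theorem}

Condition (i) corresponds to Farrugia's criterion \cite{F}, and it
accounts for all disconnected graphs other than those with two
components of equal order. The essential new condition is (iii). For
the disconnected graphs that escape (i) and (ii), the numbers
$\sqrt{X_v}$ form a multiple of the Perron vector on each component,
and (iii) is the sum of the eigenvector equations. For a connected
graph, the same numbers are the lengths of the coordinate vectors in
a certain Euclidean norm, and the triangle inequality rules out
(iii).

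This argument uses very little about the rival graph, and it proves
the following stronger result. The polynomial deck of an
$n$-by-$n$ matrix is the multiset of characteristic polynomials of
its $n$ principal submatrices of order $n-1$.

\begin{theorem}\label{T:matrices}
Let $A$ be obtained from the adjacency matrix of a disconnected graph
with at least three vertices by placing arbitrary real numbers on the
diagonal. Let $M$ be a Hermitian matrix whose nonzero off-diagonal
entries all have modulus at least $1$. If $M$ has the same polynomial
deck as $A$, then it has the same characteristic polynomial.
\end{theorem}

In particular $M$ may be any integer symmetric matrix, such as the
adjacency matrix of a signed graph or of a multigraph. The examples
in Section \ref{S:examples} show that none of the hypotheses can be
dropped.

\section{Some definitions}

Let $M$ be a Hermitian matrix with rows and columns indexed by a set
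$V$ of size $n$, and let $e_v$ $(v\in V)$ be the coordinate vectors.
We write $\phi$ for the characteristic polynomial of $M$, and
$\phi_v$ for that of the matrix obtained by deleting row and column
$v$ (with $\phi_v=1$ if $n=1$). The eigenvalues of $M$, listed with
multiplicity, are $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n$.

We call $M$ \emph{admissible} if each of its nonzero off-diagonal
entries has modulus at least $1$, and \emph{graphical} if each of its
off-diagonal entries is $0$ or $1$. A graphical matrix is admissible.
Its off-diagonal entries define a graph on $V$, in which we denote
adjacency by $u\sim v$. We call a graphical matrix \emph{connected} or
\emph{disconnected} according as this graph is, and its \emph{blocks}
are the principal submatrices belonging to the components.

The \emph{resolvent} of $M$ is $R(t)=(tI-M)^{-1}$. By Cramer's rule,
\begin{equation}\label{eq:resolvent}
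\frac{\phi_v(t)}{\phi(t)}=R(t)_{vv}=\sum_{k\ge0}(M^k)_{vv}\,t^{-k-1}\,,
\end{equation}
the series being the expansion at infinity. Summing over $v$ gives
(\ref{eq:derivative}). If $\lambda$ is a simple eigenvalue with unit
eigenvector $x$, then taking residues at $\lambda$ gives
\begin{equation}\label{eq:residue}
\phi_v(\lambda)=\phi'(\lambda)\,|x_v|^2\,.
\end{equation}

We use two classical theorems, for which see \cite[Chapters 4 and
8]{HJ}. The first is a case of Cauchy's interlacing theorem.

\begin{lemma}\label{L:interlace}
If $n\ge2$, then the largest root of each $\phi_v$ lies in
$[\lambda_2,\lambda_1]$.
\end{lemma}

The second is the Perron--Frobenius theorem, applied after adding a
multiple of $I$ to make the diagonal nonnegative.

\begin{lemma}\label{L:perron}
The largest eigenvalue of a connected graphical matrix is simple, and
has a unit eigenvector with all entries positive.
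\end{lemma}

We call this eigenvector the \emph{Perron vector}.

\section{Quantities determined by the deck}\label{S:deck}

In this section $M$ is any Hermitian matrix of order $n\ge3$. We
define $a$, $\psi$, $b$ and $q_v$ from its polynomial deck exactly as
in Section \ref{S:results}. By (\ref{eq:derivative}) and
(\ref{eq:psi}),
\begin{equation}\label{eq:c}
\psi=\phi+c\,,\qquad\text{where }c=-\phi(a)\,.
\end{equation}
Note that $c$, unlike the other quantities, is defined using $M$
itself.

\begin{lemma}\label{L:gap}
The number $b$ exists, and one of the following holds:
\begin{itemize}
\item[(a)] $c=0$, $a=\lambda_1$ and $b=\lambda_2$;
\item[(b)] $c>0$ and $\lambda_2<b\le a<\lambda_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{L:interlace} we have $\lambda_2\le a\le\lambda_1$. If
$a=\lambda_1$, then $c=0$ and $\psi=\phi$, so (a) holds.

Suppose that $a<\lambda_1$. Every $\phi_v$ is positive on
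$(a,\infty)$, so by (\ref{eq:derivative}) the polynomial $\phi$ is
strictly increasing on $[a,\infty)$. Hence
$\phi(a)<\phi(\lambda_1)=0$. This gives $c>0$, and also
$a\ne\lambda_2$, so that $a>\lambda_2$. Now the polynomial
$\psi(t)/(t-a)$ is positive for $t>a$, while at $\lambda_2$ it takes
the negative value $c/(\lambda_2-a)$. It therefore has a real root,
and its largest real root lies in $(\lambda_2,a]$.
\end{proof}

For a polynomial $p$, let $L_v(p)$ be the coefficient of $t^{-1}$ in
the expansion of $p\,\phi_v/\psi$ at infinity. If $q_v$ divides $p$,
then $p\,\phi_v/\psi$ is a polynomial, and so $L_v(p)=0$.

\begin{lemma}\label{L:moments}
If $p$ is a polynomial of degree less than $n$, then
$p(M)_{vv}=L_v(p)$ for every $v$. In particular, if such a $p$ is
divisible by some $q_v$, then $p(M)$ is not positive definite.
\end{lemma}

\begin{proof}
By (\ref{eq:resolvent}), $p(M)_{vv}$ is the coefficient of $t^{-1}$
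in $p\,\phi_v/\phi$. By (\ref{eq:c}),
\[
\frac{p\,\phi_v}{\phi}-\frac{p\,\phi_v}{\psi}
=\frac{c\,p\,\phi_v}{\phi\,\psi}\,,
\]
and this is $O(t^{-2})$ at infinity, since the numerator has degree at
most $2n-2$ and the denominator has degree $2n$. This proves the
first statement. If $q_v$ divides $p$, then $p(M)$ has a zero on its
diagonal, which proves the second.
\end{proof}

Put $h_v=M_{vv}$ and $d_v=\sum_{u\ne v}|M_{uv}|^2$. Because $n\ge3$,
Lemma \ref{L:moments} applies to quadratic polynomials, and gives
\begin{equation}\label{eq:degrees}
h_v=L_v(t)\,,\qquad d_v=L_v(t^2)-L_v(t)^2\,.
\end{equation}
Finally, put
\[
X_v=\phi_v[a,b]\,,\qquad Y_v=\bigl((t-h_v)^2\phi_v\bigr)[a,b]\,.
\]
For the adjacency matrix of a graph we have $h_v=0$, and $d_v$, $X_v$
and $Y_v$ have the same meanings as in Section \ref{S:results}.

Conditions (i), (ii) and (iii) of Theorem \ref{T:test} now make sense
for every Hermitian matrix of order at least $3$. The polynomial deck
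determines $a$, $\psi$ and $b$, and these together with $\phi_v$
determine $q_v$, $h_v$, $d_v$, $X_v$ and $Y_v$. So \emph{each of the
three conditions depends only on the polynomial deck.}

\section{Proof of Theorems \ref{T:main}, \ref{T:test} and \ref{T:matrices}}

We first show that all three conditions fail for an admissible matrix
with $c>0$ (Sections \ref{SS:first} and \ref{SS:third}). We then show
that at least one of them holds for a disconnected graphical matrix
(Section \ref{SS:disconnected}). Throughout, $n\ge3$.

\subsection{The case $c>0$: conditions (i) and (ii)}\label{SS:first}

Let $M$ be Hermitian, with $c>0$. By Lemma \ref{L:gap} no eigenvalue
of $M$ lies in $[b,a]$, so the matrix
\[
N=(aI-M)(bI-M)
\]
is positive definite.

\begin{lemma}\label{L:first}
If $c>0$, then neither (i) nor (ii) holds.
\end{lemma}

The proof adapts the classical argument that a gap in the support of
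a measure contains at most one zero of each orthogonal polynomial
(compare \cite[Chapter III]{Sz}).

\begin{proof}
By (\ref{eq:c}) and the Cayley--Hamilton theorem, $\psi(M)=cI$. Hence
$r(M)$ is an invertible Hermitian matrix for every real polynomial
$r$ dividing $\psi$. Note that each $q_v$ is such a polynomial.

If $q_v$ has degree less than $n/2$, take $p=q_v^2$. Then
$p(M)=q_v(M)^2$ is positive definite. If $q_v$ has degree $n/2$ and
$q_v=(t-a)(t-b)r$, take $p=q_vr$, which has degree $n-2$. Then
$p(M)=r(M)Nr(M)$ is positive definite. In both cases $p$ is a multiple
of $q_v$ of degree less than $n$, contradicting Lemma
\ref{L:moments}.
\end{proof}

\subsection{The case $c>0$: condition (iii)}\label{SS:third}

\begin{proposition}\label{P:triangle}
Let $M$ be Hermitian, with $c>0$. Then for every $v$ we have $X_v>0$,
$Y_v+c\ge0$ and
\begin{equation}\label{eq:triangle}
\sqrt{Y_v+c}\;\le\;\sum_{u\ne v}|M_{uv}|\sqrt{X_u}\,.
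\end{equation}
If moreover $M$ is admissible, then (iii) does not hold.
\end{proposition}

\begin{proof}
The matrix $K=cN^{-1}$ is positive definite and commutes with $M$. Let
$\|x\|=(x^*Kx)^{1/2}$ be the norm that it defines. We claim that
\begin{equation}\label{eq:norms}
\|e_v\|^2=X_v\,,\qquad \|(M-h_vI)e_v\|^2=Y_v+c\,.
\end{equation}

We apply the operation $F\mapsto F[a,b]$ to matrices entry by entry.
The resolvent $R(t)$ has no pole at $a$ or $b$. From
$R(a)-R(b)=(b-a)R(a)R(b)$ if $a\ne b$, and from $R'(a)=-R(a)^2$ if
$a=b$, we get
\begin{equation}\label{eq:Rab}
R[a,b]=-N^{-1}\,.
\end{equation}
Next, let $F$ be any rational function with no pole at $a$ or $b$. As
$(t-a)(t-b)$ divides $\psi$, we have $(\psi F)[a,b]=0$, whether or not
$a=b$. Since $\phi=\psi-c$, it follows that
\begin{equation}\label{eq:phiF}
(\phi F)[a,b]=-c\,F[a,b]\,.
\end{equation}

Take $F=R(t)_{vv}$, so that $\phi F=\phi_v$. Then (\ref{eq:Rab}) and
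(\ref{eq:phiF}) give $X_v=K_{vv}$, which is the first part of
(\ref{eq:norms}). For the second, we use the identity
\[
(t-h_v)^2R(t)=(M-h_vI)^2R(t)+(t-2h_v)I+M\,,
\]
from which
\[
\bigl((t-h_v)^2R\bigr)[a,b]=-(M-h_vI)^2N^{-1}+I\,.
\]
Taking $F=(t-h_v)^2R(t)_{vv}$ in (\ref{eq:phiF}), we obtain
\[
Y_v=\bigl((M-h_vI)^2K\bigr)_{vv}-c=\|(M-h_vI)e_v\|^2-c\,.
\]
This proves the claim, and shows that $X_v>0$ and $Y_v+c\ge0$.

Now
\[
(M-h_vI)e_v=\sum_{u\ne v}M_{uv}e_u\,,
\]
so (\ref{eq:triangle}) is the triangle inequality for our norm. If $M$
is admissible, then $|M_{uv}|\le|M_{uv}|^2$ whenever $u\ne v$. Summing
(\ref{eq:triangle}) over $v$ therefore gives
\[
\sum_v\sqrt{Y_v+c}\;\le\;\sum_u\sqrt{X_u}\,\sum_{v\ne u}|M_{uv}|^2
\;=\;\sum_u d_u\sqrt{X_u}\,.
\]
As $c>0$, this is incompatible with (iii).
\end{proof}

\subsection{Disconnected matrices}\label{SS:disconnected}

\begin{proposition}\label{P:disconnected}
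A disconnected graphical matrix $A$ has $\phi=\psi$, and satisfies at
least one of (i), (ii) and (iii).
\end{proposition}

\begin{proof}
Let $A_1$ be a block of $A$ having $\lambda_1$ as an eigenvalue. If
$v$ is a vertex outside this block, then $\phi_v(\lambda_1)=0$. So by
Lemma \ref{L:gap} we have $a=\lambda_1$, $b=\lambda_2$ and
$\phi=\psi$.

For any vertex $v$, the characteristic polynomials of the blocks not
containing $v$ cancel in $\phi_v/\psi$. Hence $q_v$ divides the
characteristic polynomial of the block containing $v$.

Suppose that (i) and (ii) both fail. As (i) fails, every block has
order at least $n/2$. So there are exactly two blocks $A_1$ and $A_2$,
on vertex sets $V_1$ and $V_2$ of size $n/2$, and for $v\in V_i$ the
polynomial $q_v$ is the whole characteristic polynomial of $A_i$. The
number $b=\lambda_2$ is either the second eigenvalue of $A_1$ or the
largest eigenvalue of $A_2$. In the first case $(t-a)(t-b)$ would
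divide $q_v$ for $v\in V_1$, and (ii) would hold. So $b$ is the largest
eigenvalue of $A_2$.

Write the characteristic polynomials of $A_1$ and $A_2$ as
$(t-a)f(t)$ and $(t-b)g(t)$, and let $x$ and $y$ be their Perron
vectors. The roots of the monic polynomial $fg$ are
$\lambda_3,\dots,\lambda_n$, none of which exceeds $b$. Therefore
\[
\alpha=f(a)g(a)\qquad\text{and}\qquad\beta=f(b)g(b)
\]
are nonnegative.

Take $v\in V_1$, and let $f_v$ be the characteristic polynomial of
$A_1$ with row and column $v$ deleted. Then $\phi_v=(t-b)gf_v$, and
(\ref{eq:residue}) applied to $A_1$ gives $f_v(a)=f(a)x_v^2$. For
every polynomial $p$ we have $\bigl((t-b)p\bigr)[a,b]=p(a)$, including
when $a=b$. Hence
\[
X_v=\alpha x_v^2\,,\qquad Y_v=(a-h_v)^2X_v\qquad(v\in V_1)\,.
\]
Exchanging the roles of the two blocks, we find in the same way that
\[
X_v=\beta y_v^2\,,\qquad Y_v=(b-h_v)^2X_v\qquad(v\in V_2)\,.
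\]
All these numbers are nonnegative.

For $v\in V_1$, the equation $A_1x=ax$ says that
$(a-h_v)x_v=\sum_{u\sim v}x_u$. The right-hand side is nonnegative, so
multiplying by $\sqrt\alpha$ gives
\[
\sqrt{Y_v}=\sum_{u\sim v}\sqrt{X_u}\,.
\]
The equation $A_2y=by$ gives the same formula for $v\in V_2$. Summing
over all $v$, we obtain (iii).
\end{proof}

\subsection{Completion of the proofs}

Let $A$ and $M$ be as in Theorem \ref{T:matrices}, with the same
polynomial deck. By Proposition \ref{P:disconnected}, the
characteristic polynomial of $A$ is $\psi$, and the deck satisfies one
of the three conditions. Since $M$ is admissible, Lemma \ref{L:first}
and Proposition \ref{P:triangle} show that $M$ cannot have $c>0$. By
Lemma \ref{L:gap} it has $c=0$, so its characteristic polynomial is
also $\psi$. This proves Theorem \ref{T:matrices}.

Now let $M$ be the adjacency matrix of a connected graph. By Lemma
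\ref{L:perron} and (\ref{eq:residue}), no $\phi_v$ vanishes at
$\lambda_1$. So $a\ne\lambda_1$, and Lemma \ref{L:gap} gives $c>0$. By
Lemma \ref{L:first} and Proposition \ref{P:triangle}, all three
conditions fail. Together with Proposition \ref{P:disconnected}, this
proves Theorem \ref{T:test}.

Theorem \ref{T:main} follows from Theorem \ref{T:test}, because the
three conditions and the polynomial $\psi$ depend only on the deck.
\qed

\section{Proof of Corollaries \ref{C:components} and \ref{C:edges}}

\subsection{The components}

Theorem \ref{T:test} decides from the deck whether there is just one
component. Suppose that there are more, so that $\phi=\psi$. By
(\ref{eq:resolvent}), $\phi_v/\psi$ is then the diagonal entry at $v$
of the resolvent of the component containing $v$. By Lemma
\ref{L:perron} and (\ref{eq:residue}), its largest pole is the
spectral radius of that component, and its residue there is the
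square of the entry at $v$ of the component's Perron vector.

Let $V_\rho$ be the set of $v$ for which this largest pole is $\rho$.
Then $V_\rho$ is the vertex set of the union of the components of
spectral radius $\rho$. If $\chi_\rho$ is the characteristic
polynomial of this union, then (\ref{eq:derivative}) applied to the
union gives
\[
\frac{\chi_\rho'}{\chi_\rho}=\sum_{v\in V_\rho}\frac{\phi_v}{\psi}\,.
\]
The right-hand side is known from the deck, and it determines the
monic polynomial $\chi_\rho$. By Lemma \ref{L:perron}, the
multiplicity of $\rho$ as a root of $\chi_\rho$ is the number of
components of spectral radius $\rho$. Summing over $\rho$ gives the
total number of components. This proves Corollary
\ref{C:components}. \qed

\subsection{Edge-deleted subgraphs}

Let $H$ be any graph with $n$ vertices and $m\ge3$ edges, and let $B$
be its vertex--edge incidence matrix. The signless Laplacian of $H$ is
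$BB^T$, and the adjacency matrix of its line graph is $B^TB-2I$. Since
\[
\det(tI-BB^T)=t^{n-m}\det(tI-B^TB)\,,
\]
each of these two spectra determines the other once $n$ and $m$ are
known. Deleting an edge of $H$ deletes the corresponding vertex of the
line graph. The signless Laplacian spectra of the graphs $H-e$ form
$m$ lists of $n$ numbers, so they determine $n$ and $m$, and hence the
polynomial deck of the line graph of $H$.

If $G$ is as in Corollary \ref{C:edges}, then its line graph is
disconnected and has at least three vertices. By Theorem
\ref{T:main}, any $H$ with the same edge-deleted spectra as $G$ has a
line graph cospectral with that of $G$. So $H$ and $G$ have the same
signless Laplacian spectrum. \qed

\section{Examples}\label{S:examples}

\subsection{The test}

Let $G$ consist of two copies of a graph that has at least two
vertices and whose characteristic polynomial $\chi$ is irreducible
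over $\mathbb Q$. Then $q_v=\chi$ for every $v$, and $a=b$ is a simple
root of $\chi$. So (i) and (ii) both fail, and it is only (iii) that
reveals $G$ to be disconnected.

For a connected example, take the path on three vertices, whose deck
is $t^2-1$, $t^2$, $t^2-1$. Here
\[
a=1\,,\qquad\psi=t^3-2t+1\,,\qquad b=\tfrac12(\sqrt5-1)\,,\qquad c=1\,.
\]
The $q_v$ have degrees $2$, $3$, $2$, each $X_v$ equals $1+b$, and the
$Y_v$ are $b$, $\sqrt5$, $b$. The two sides of (iii) are $3.06\ldots$
and $5.08\ldots\,$. At each end of the path, (\ref{eq:triangle}) is an
equality.

\subsection{The hypotheses of Theorem \ref{T:matrices}}

The two graphs on two vertices have the same polynomial deck and
different spectra, so we need $n\ge3$.

The graph must be disconnected. Changing the sign of one edge of the
cycle $C_n$ preserves its polynomial deck, but adds $4$ to its
characteristic polynomial (see \cite{ScSt}).

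The off-diagonal entries of $A$ cannot be allowed to be arbitrary
nonnegative integers. For the matrices
\[
A=\begin{pmatrix}0&5&0&0\\5&0&0&0\\0&0&0&5\\0&0&5&0\end{pmatrix}
\qquad\text{and}\qquad
M=\begin{pmatrix}0&3&0&4\\3&0&4&0\\0&4&0&3\\4&0&3&0\end{pmatrix},
\]
every member of either deck is $t^3-25t$, while the characteristic
polynomials are $(t^2-25)^2$ and $(t^2-1)(t^2-49)$. So Theorem
\ref{T:main} is false for multigraphs. Dividing both matrices by $5$
turns $A$ into the adjacency matrix of a disconnected graph, and shows
that the condition on the entries of $M$ is needed too.

Finally, Theorem \ref{T:main} is also false for the matching
polynomial. As Li, Shi and Trinks \cite{LST} observed, for $k\ge3$ the
vertex-deleted subgraphs of $C_{2k}$ and of $C_k\cup C_k$ all have the
same matching polynomial, although these two graphs have different
numbers of perfect matchings.

\end{document}
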